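\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\var}{\mathop{\rm Var}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\title{Nonstationary graphical models through the dual process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu and Subba Rao associate a network with a nonstationary multivariate time series by locating the zero and Toeplitz blocks of its inverse covariance operator $D$. Their theory rests on two theorems. The first identifies these blocks with vanishing and shift invariant partial covariances. The second shows that the inverse covariance matrix of $n$ consecutive observations is close to the corresponding submatrix of $D$.

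We give short, self-contained proofs of both theorems. Each comes from one orthogonality calculation with the dual process $Y=DX$. The proofs need no block inversion formula, no Baxter-type argument and no theorem on Toeplitz operators. The second proof also removes a factor $n^{1/2}$ from the original bound and weakens its decay condition. The improved bound gives the $O(n^{-1})$ approximation of the precision matrix of the discrete Fourier transforms, on which learning of the network is based.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graphical model for a multivariate time series records which components remain associated once the linear effect of the others is removed. For stationary time series the graph can be read from the zeros of the inverse spectral density matrix \citep{bri96,dah00}. Without stationarity there is no spectral density matrix to invert.

\citet{bsr}, henceforth BSR, work instead with the inverse $D$ of the covariance operator of the whole series. A zero block of $D$ is a missing edge, and a Toeplitz block is a relationship that does not change over time. Their main result, BSR Theorem 2.2, shows that these patterns agree with those of the time series partial covariances. BSR Theorem 3.1 restates the patterns in the Fourier domain. The companion result for finite samples, and the most technical one, is BSR Theorem 4.1. It compares $D$ with the inverse covariance matrix $C_n^{-1}$ of the observations at times $1,\ldots,n$.

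The objective of this paper is to prove all three theorems, at full strength, by simpler means. We use the dual process $Y=DX$. It satisfies $\cov[Y,X]=I$, so that regressions involving it can be solved by inspection. The argument consists of three observations.
\begin{itemize}
\item[(a)] For any set $A$ of coordinates, $D_{A,A}^{-1}Y_A$ is the residual of $X_A$ given all other coordinates. Its variance is $D_{A,A}^{-1}$.
\item[(b)] Being block Toeplitz and being block diagonal are both symmetries, and an operator has the same symmetries as its inverse.
\item[(c)] The error made in replacing $C_n^{-1}$ by a submatrix of $D$ is a covariance matrix, namely that of the residuals of $Y$ given the sample. The Cauchy--Schwarz inequality bounds its entries.
\end{itemize}
Observations (a) and (b) prove BSR Theorem 2.2, and (c) proves BSR Theorem 4.1.

\vspace{2mm}
\noindent{\bf Toy Example } Let $X_t=\phi_tX_{t-1}+\varepsilon_t$ be a causal time-varying autoregression, where $\sup_t|\phi_t|<1$ and $\{\varepsilon_t\}$ is white noise with unit variance. Its dual process is
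\[
Y_t=\varepsilon_t-\phi_{t+1}\varepsilon_{t+1}
=-\phi_tX_{t-1}+(1+\phi_{t+1}^2)X_t-\phi_{t+1}X_{t+1}.
\]
Suppose we observe $X_1,\ldots,X_n$, with $n\geq2$. For $1<t<n$ the variable $Y_t$ is observed too. Its residual is zero, and by (c) the $t$th row of $C_n^{-1}$ agrees exactly with that of $D$. The residual of $Y_n$ is $-\phi_{n+1}\varepsilon_{n+1}$, so the $(n,n)$ entries differ by $\phi_{n+1}^2$. In general $Y_t$ is only approximately observed, and the error is controlled by the part of $Y_t$ that lies outside the sample.

\vspace{2mm}
In Section \ref{sec:network} we introduce the dual process and characterize the network through partial covariances. Section \ref{sec:fourier} gives the Fourier form of this characterization. In Section \ref{sec:finite} we state the finite sample bound and apply it to the discrete Fourier transform (DFT). Complete proofs are in the Appendix, and the two central ones are in Appendices \ref{app:network} and \ref{app:finite}. Statement numbers for BSR refer to the arXiv version.

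\vspace{2mm}
\noindent{\bf Background. } We describe the existing proofs and the sources of the ideas used here.

\vspace{1mm}
\noindent\underline{\textit{Block inversion and Baxter inequalities.}}
BSR prove their Theorem 2.2 by writing the partial covariance as a Schur complement of infinite matrices and applying the block inversion formula twice. They then use the theorem of \citet{toe11} to show that products and inverses of the blocks remain Toeplitz. For their Theorem 4.1 they adapt the Baxter inequality method of \citet{mjk17}. This requires a comparison of two systems of normal equations, a separate comparison of residual variances, and a recombination of the two bounds.

The closest later work we know of is \citet{ksr}. Their Theorem 2.2 is a Baxter-type bound, in product form, for nonstationary autoregressive coefficients. It is derived from block inversion and a decay theorem for the inverse operator. Block inversion of $D$ would also lead to our bound (\ref{eq:entry}). The proof given here needs neither that formula nor the inverse of an infinite submatrix, only a regression on finitely many variables.

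\vspace{1mm}
\noindent\underline{\textit{Dual processes.}}
The dual of a stationary process is classical; see \citet{mas60}. \citet{kpi}, Section 2, use duals of finite random vectors to solve prediction problems with missing values, and point out that stationarity is not required. Lemma \ref{lem:residual} below is an infinite dimensional form of their calculation. For stationary processes, \citet{ino23}, Theorem 3.1, identifies $C_n^{-1}$ with the covariance matrix of the projected dual process. He expands the projection in an infinite series, which \citet{iy} use to obtain row bounds under long memory. Observation (c) rests on the same identity, but we bound the projection error directly by its least squares property. The description of bi-infinite Toeplitz operators through the shift is also standard \citep{bh64}.

Thus the tools are not new. Our contribution is the short route from them to the theorems of BSR, and the sharper bounds that result.

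\section{Partial covariances and conditional stationarity}\label{sec:network}

\subsection{Notation and assumptions}

Let $\{(X_t^{(1)},\ldots,X_t^{(p)})\}_{t\in\Z}$ be a real, centered time series with finite variances. We index its coordinates by $\I=\Z\times\{1,\ldots,p\}$ and write $X_\mu=X_t^{(a)}$ for $\mu=(t,a)$. For $A\subseteq\I$ let $X_A=(X_\mu;\mu\in A)$, and let $\cH_A$ be the closed linear span of these variables under the covariance inner product. The orthogonal projection onto $\cH_A$ is $P_A$, and it acts on families entry by entry. For a matrix $G$ indexed by $\I$, $G_{A,B}$ is the submatrix with rows in $A$ and columns in $B$. A prime denotes transposition.

Let $C=(\cov[X_\mu,X_\nu];\mu,\nu\in\I)$. The following is BSR Assumption 2.1.

\begin{assumption}\label{ass:eig}
There are constants $0<\lambda_{\inf}\leq\lambda_{\sup}<\infty$ such that, for all $v\in\ell_2(\I)$,
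\[
\lambda_{\inf}\|v\|_2^2\leq\langle v,Cv\rangle\leq\lambda_{\sup}\|v\|_2^2.
\]
\end{assumption}

Under this assumption $C$ has a bounded symmetric inverse $D$, with $\lambda_{\sup}^{-1}I\leq D\leq\lambda_{\inf}^{-1}I$. Principal submatrices of $C$ and $D$ inherit these bounds, so they too have bounded inverses.

The upper bound implies that $\sum_\mu v_\mu X_\mu$ converges in mean square for every $v\in\ell_2(\I)$, with variance at most $\lambda_{\sup}\|v\|_2^2$. The rows of a bounded operator are square summable. Hence, for bounded operators $G$ and $H$, the families $GX$ and $HX$ are well defined and $\cov[GX,HX]=GCH'$.

The block of $D$ belonging to nodes $a$ and $b$ is $D_{a,b}=(D_{(t,a),(\tau,b)};t,\tau\in\Z)$. For a set of nodes $\cS$ we put $D_{\cS,\cS}=(D_{a,b};a,b\in\cS)$. A block is Toeplitz if its $(t,\tau)$ entry depends only on $t-\tau$.

In the network of BSR, nodes $a\neq b$ are \emph{conditionally uncorrelated} if $D_{a,b}=0$, and the edge $(a,b)$ is \emph{conditionally time-invariant} if $D_{a,b}$ is Toeplitz. A node, pair or subgraph $\cS$ is \emph{conditionally stationary} if every block of $D_{\cS,\cS}$ is Toeplitz.

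\subsection{The dual process}

Define $Y=DX$. Since $DC=I$,
\begin{equation}\label{eq:dual}
\cov[Y,X]=I\qquad\textrm{and}\qquad\var[Y]=D.
\end{equation}
For nonempty $A\subseteq\I$ with complement $B$, let $R^A=X_A-P_BX_A$. This is the residual of $X_A$ given all the other coordinates.

\begin{lemma}\label{lem:residual}
Under Assumption \ref{ass:eig},
\[
R^A=D_{A,A}^{-1}Y_A=X_A+D_{A,A}^{-1}D_{A,B}X_B
\qquad\textrm{and}\qquad\var[R^A]=D_{A,A}^{-1}.
\]
\end{lemma}
\noindent{\bf PROOF} In Appendix \ref{app:network}. \hfill$\Box$

\vspace{2mm}
\noindent BSR define $D$ through regression coefficients. The case $A=\{\mu\}$ shows that their operator is our $D$: the residual variance of $X_\mu$ is $1/D_{\mu,\mu}$, and the coefficient of $X_\nu$ is $-D_{\mu,\nu}/D_{\mu,\mu}$.

\subsection{The network in terms of partial covariances}

There are two natural partial covariances between $\mu=(t,a)$ and $\nu=(\tau,b)$. Both have the form $\cov[R^A_\mu,R^A_\nu]$, and they differ in the set $A$ that is left out of the conditioning.
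\begin{itemize}
\item Leaving out the entire series in a set $\cS$ containing $a$ and $b$, that is $A=\Z\times\cS$, gives the time series partial covariance $\rho_{t,\tau}^{(a,b)|-\cS}$.
\item Leaving out only $A=\{\mu,\nu\}$, a singleton when $\mu=\nu$, gives the partial covariance $\rho_{t,\tau}^{(a,b)}$ used in Gaussian graphical models.
\end{itemize}
Dropping the subscripts denotes the matrix indexed by $t,\tau\in\Z$. The next theorem says that both notions produce the network defined by $D$.

\begin{theorem}\label{thm:network}
Under Assumption \ref{ass:eig}, every nonempty set of nodes $\cS$ satisfies
\begin{equation}\label{eq:partial}
\big(\rho^{(a,b)|-\cS};a,b\in\cS\big)=D_{\cS,\cS}^{-1}.
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(i)] {\bf Conditional noncorrelation} For $a\neq b$,
\[
D_{a,b}=0\iff\rho^{(a,b)|-\{a,b\}}=0\iff\rho^{(a,b)}=0.
\]
\item[(ii)] {\bf Conditionally stationary node, pair or subgraph} If one of the families
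\[
\{D_{a,b}\}_{a,b\in\cS},\qquad\{\rho^{(a,b)|-\cS}\}_{a,b\in\cS},\qquad\{\rho^{(a,b)}\}_{a,b\in\cS}
\]
consists of Toeplitz matrices, then so do the other two.
\end{itemize}
\end{theorem}
\noindent{\bf PROOF} In Appendix \ref{app:network}. \hfill$\Box$

\vspace{2mm}
\noindent Taking $\cS=\{a\}$ and $\cS=\{a,b\}$ gives BSR Theorem 2.2. Two superscripts are misprinted in parts (i) and (iii) of that theorem, and we have stated the version that its proof establishes. Identity (\ref{eq:partial}) is the variance formula of BSR Theorem 2.1 and Corollary 2.1. The statements about $\rho^{(a,b)}$ are the equivalences of BSR Proposition 2.1.

\section{The network in the Fourier domain}\label{sec:fourier}

The kernel associated with $D_{a,b}$ is
\[
K_{a,b}(\omega,\lambda)=\sum_{t,\tau\in\Z}[D_{a,b}]_{t,\tau}\,e^{it\omega-i\tau\lambda}.
\]
Its coefficients are bounded, so it is a periodic distribution. We call it \emph{diagonal} if it equals $\delta_{\omega,\lambda}g(\omega)$ for some $g\in L_2[0,2\pi)$, that is, if it maps each test function $f$ to $\int_0^{2\pi}g(\omega)f(\omega,\omega)d\omega$. The following is BSR Theorem 3.1. It is a comparison of Fourier coefficients, as it is in BSR, and we include it to keep the account complete.

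\begin{theorem}\label{thm:fourier}
Under Assumption \ref{ass:eig}, $K_{a,b}=0$ if and only if $D_{a,b}=0$, and $K_{a,b}$ is diagonal if and only if $D_{a,b}$ is Toeplitz. Thus zero kernels identify the missing edges. Diagonal kernels identify the conditionally stationary nodes ($a=b$) and the conditionally time-invariant edges ($a\neq b$).
\end{theorem}
\noindent{\bf PROOF} In Appendix \ref{app:fourier}. \hfill$\Box$

\section{The network and finite samples}\label{sec:finite}

\subsection{Approximating the finite dimensional inverse}

Let $W=\{1,\ldots,n\}\times\{1,\ldots,p\}$ be the observed coordinates, and put $C_n=C_{W,W}$ and $D_n=D_{W,W}$. We wish to bound
\[
E=D_n-C_n^{-1}.
\]
For $\mu=(t,a)\in W$ define
\[
r_\mu=\Big(\sum_{\nu\notin W}D_{\mu,\nu}^2\Big)^{1/2}
\qquad\textrm{and}\qquad m_t=\min(t,n+1-t).
\]
Thus $r_\mu$ measures the part of row $\mu$ that falls outside the sample, and $m_t$ is the distance from $t$ to the nearest unobserved time. Let ${\bf D}_{t,\tau}$ be the $p\times p$ matrix with entries $[D_{a,b}]_{t,\tau}$, and let $\|\cdot\|_\infty$ denote the largest absolute entry.

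\begin{assumption}\label{ass:decay}
For some $\kappa>1$, $\;M=\sup_t\sum_{j\neq0}|j|^\kappa\|{\bf D}_{t,t+j}\|_\infty<\infty$.
\end{assumption}
BSR Assumption 4.1 is this condition with $\kappa\geq3/2$. We write $\zeta(\kappa)=\sum_{j\geq1}j^{-\kappa}$.

\begin{theorem}\label{thm:finite}
Under Assumption \ref{ass:eig}, $E$ is positive semidefinite and
\begin{equation}\label{eq:entry}
|E_{\mu,\nu}|\leq\lambda_{\sup}\,r_\mu r_\nu\qquad\textrm{for all }\mu,\nu\in W.
\end{equation}
If Assumption \ref{ass:decay} also holds, then for $\mu=(t,a)$ and $\nu=(\tau,b)$ in $W$,
\begin{equation}\label{eq:row}
|E_{\mu,\nu}|\leq\frac{p\lambda_{\sup}M^2}{m_t^\kappa\,m_\tau^\kappa}
\qquad\textrm{and}\qquad
\|E_{\mu,\cdot}\|_1\leq\frac{2\zeta(\kappa)\,p^2\lambda_{\sup}M^2}{m_t^\kappa}.
\end{equation}
\end{theorem}
\noindent{\bf PROOF} In Appendix \ref{app:finite}. \hfill$\Box$

\vspace{2mm}
\noindent BSR Theorem 4.1 states that $\|E_{\mu,\cdot}\|_1=O((np)^{1/2}m_t^{-\kappa})$, where $p$ is fixed and the constant may depend on it. The second bound in (\ref{eq:row}) is smaller by a factor of order $n^{1/2}$.

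\begin{remark}[Dependence on the dimension]
Nothing is lost when $p$ is large. Since $0\leq E\leq D_n\leq\lambda_{\inf}^{-1}I$, we have $\|E_{\mu,\cdot}\|_2^2=[E^2]_{\mu,\mu}\leq\lambda_{\inf}^{-1}E_{\mu,\mu}$. The first bound in (\ref{eq:row}) then gives
\[
\|E_{\mu,\cdot}\|_1\leq(np)^{1/2}\|E_{\mu,\cdot}\|_2
\leq(np)^{1/2}\,(p\lambda_{\sup}/\lambda_{\inf})^{1/2}M\,m_t^{-\kappa}.
\]
This is the bound of BSR in its original form, with an explicit constant. The constant in their proof contains a factor $p$ where this one has $p^{1/2}$.
\end{remark}

\subsection{The precision matrix of the DFTs}

Let $\omega_k=2\pi k/n$ and $J_k^{(a)}=n^{-1/2}\sum_{t=1}^nX_t^{(a)}e^{-it\omega_k}$ for $1\leq k\leq n$. Let ${\bf K}_n$ be the inverse of the covariance matrix of these $np$ variables. The DFT is unitary, so
\begin{equation}\label{eq:Kn}
[{\bf K}_n(\omega_{k_1},\omega_{k_2})]_{a,b}
=\frac1n\sum_{t,\tau=1}^n[C_n^{-1}]_{(t,a),(\tau,b)}\,e^{-it\omega_{k_1}+i\tau\omega_{k_2}}.
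\end{equation}
The opposite sign convention for the DFT conjugates every entry. Define
\[
\Gamma_t^{(a,b)}(\omega)=\sum_{j\in\Z}[D_{a,b}]_{t,t+j}\,e^{ij\omega}
\qquad\textrm{and}\qquad
c=4\zeta(\kappa)^2p\lambda_{\sup}M^2+2\zeta(\kappa)M.
\]

\begin{proposition}\label{prop:dft}
Under Assumptions \ref{ass:eig} and \ref{ass:decay}, for all $a,b,k_1,k_2$,
\[
\Big|[{\bf K}_n(\omega_{k_1},\omega_{k_2})]_{a,b}
-\frac1n\sum_{t=1}^n\Gamma_t^{(a,b)}(\omega_{k_2})e^{-it(\omega_{k_1}-\omega_{k_2})}\Big|\leq\frac cn.
\]
In particular, if $D_{a,b}$ is Toeplitz, then the entry is within $c/n$ of $\Gamma_0^{(a,b)}(\omega_{k_1})$ when $k_1=k_2$, and within $c/n$ of zero otherwise.
\end{proposition}
\noindent{\bf PROOF} In Appendix \ref{app:dft}. \hfill$\Box$

\begin{remark}[The role of the factor $n^{1/2}$]
This is BSR Proposition 4.1. In the arXiv version its proof bounds the average $n^{-1}\sum_t(np)^{1/2}m_t^{-\kappa}$ by $O(n^{1/2-\kappa})$. The term $t=1$ alone equals $(p/n)^{1/2}$, so that step yields only $O(n^{-1/2})$. Theorem \ref{thm:finite} shows that the rate $O(n^{-1})$ stated there is nevertheless correct.

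This rate cannot be improved. In the toy example with $\phi_t\equiv\phi$, the matrix $C_n^{-1}$ is tridiagonal, with diagonal $(1,1+\phi^2,\ldots,1+\phi^2,1)$ and off-diagonal entries $-\phi$. Hence ${\bf K}_n(\omega_k,\omega_k)-\Gamma_0(\omega_k)=2\phi(\cos\omega_k-\phi)/n$.
\end{remark}

\subsection{The precision matrix under local stationarity}

We now let the time series depend on $n$, with the constants in Assumptions \ref{ass:eig} and \ref{ass:decay} independent of $n$. The following conditions are the part of BSR Assumption 4.2 that we need, with the lag taken to be $\tau-t$.

\begin{assumption}\label{ass:ls}
There are matrix functions ${\bf D}_j(\cdot)$ on $\mathbb{R}$ with $\sum_j\|{\bf D}_j(0)\|_\infty<\infty$, and numbers $\ell(j)>0$ with $\Lambda=\sum_j(1+|j|)/\ell(j)<\infty$, such that
\[
\Big\|{\bf D}_{t,t+j}-{\bf D}_j\Big(\frac{2t+j}{2n}\Big)\Big\|_\infty\leq\frac1{n\ell(j)}
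\qquad\textrm{and}\qquad
\|{\bf D}_j(u)-{\bf D}_j(v)\|_\infty\leq\frac{|u-v|}{\ell(j)}.
\]
\end{assumption}

Define the local spectral precision and its Fourier coefficients in rescaled time by
\[
\Gamma^{(a,b)}(u;\omega)=\sum_{j\in\Z}[{\bf D}_j(u)]_{a,b}\,e^{ij\omega},
\qquad
K_r^{(a,b)}(\omega)=\int_0^1\Gamma^{(a,b)}(u;\omega)e^{-2\pi iru}du.
\]

\begin{proposition}\label{prop:ls}
Under Assumptions \ref{ass:eig}, \ref{ass:decay} and \ref{ass:ls}, if $r\equiv k_1-k_2\pmod n$ and $|r|\leq n/2$, then
\[
\big|[{\bf K}_n(\omega_{k_1},\omega_{k_2})]_{a,b}-K_r^{(a,b)}(\omega_{k_2})\big|\leq\frac{c+4\Lambda}n.
\]
\end{proposition}
\noindent{\bf PROOF} In Appendix \ref{app:dft}. \hfill$\Box$

\vspace{2mm}
\noindent This is the approximation in BSR Proposition 4.3. It links the network to the node-wise regression of the DFTs, whose coefficients are ratios of entries of ${\bf K}_n$.

\subsection*{Conclusion}

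The characterization of the nonstationary network and its finite sample approximation both follow from the relation $\cov[Y,X]=I$. The first uses the residual of $X$ given the coordinates outside a set, and the second uses the residual of $Y$ given the sample. The proof of (\ref{eq:entry}) makes no use of the ordering of time. It therefore holds for any finite set $W$ of observed coordinates, including samples with missing values. As in BSR, these results concern population quantities, and we do not address the sampling error of network estimators.

\appendix

\section{Proofs for Section \ref{sec:network}}\label{app:network}

\noindent{\bf PROOF of Lemma \ref{lem:residual}}
Put $U=D_{A,A}^{-1}Y_A=X_A+D_{A,A}^{-1}D_{A,B}X_B$. The entries of $X_A-U$ lie in $\cH_B$, and $\cov[U,X_B]=0$ by (\ref{eq:dual}). Hence $U=R^A$. By (\ref{eq:dual}) again, $\var[U]=D_{A,A}^{-1}D_{A,A}D_{A,A}^{-1}=D_{A,A}^{-1}$. \hfill$\Box$

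\vspace{3mm}
\noindent{\bf PROOF of Theorem \ref{thm:network}}
Identity (\ref{eq:partial}) is Lemma \ref{lem:residual} with $A=\Z\times\cS$.

Let $G=D_{\cS,\cS}$. For any unitary operator $L$ on $\ell_2(\Z\times\cS)$, taking inverses shows that
\[
LGL^{-1}=G\iff LG^{-1}L^{-1}=G^{-1}.
\]
First let $L$ be the time shift, $(Lv)_{(t,a)}=v_{(t+1,a)}$. Conjugation by $L$ replaces the $(t,\tau)$ entry of each block by its $(t+1,\tau+1)$ entry. It therefore fixes an operator exactly when all its blocks are Toeplitz. Next let $\cS=\{a,b\}$, and let $L$ change the sign of the coordinates of node $b$. Conjugation by $L$ then fixes a symmetric operator exactly when its $(a,b)$ block is zero. By (\ref{eq:partial}), these two choices prove the equivalences between $D$ and the time series partial covariances in (ii) and (i).

It remains to treat $\rho^{(a,b)}$. For distinct $\mu=(t,a)$ and $\nu=(\tau,b)$, Lemma \ref{lem:residual} with $A=\{\mu\}$ and $A=\{\mu,\nu\}$ gives
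\[
\rho_{t,t}^{(a,a)}=\frac1{D_{\mu,\mu}}
\qquad\textrm{and}\qquad
\rho_{t,\tau}^{(a,b)}=\frac{-D_{\mu,\nu}}{D_{\mu,\mu}D_{\nu,\nu}-D_{\mu,\nu}^2}.
\]
The last denominator is the determinant of a positive definite matrix, so it is positive. This completes (i).

For (ii), suppose that the first or the third family is Toeplitz. In either case $D_{(t,a),(t,a)}$ equals a constant $d_a$ for each $a\in\cS$. The map $x\mapsto-x/(d_ad_b-x^2)$ is strictly decreasing on $x^2<d_ad_b$. Hence $\rho_{t,\tau}^{(a,b)}$ is unchanged by a common shift of $t$ and $\tau$ exactly when $D_{\mu,\nu}$ is. \hfill$\Box$

\begin{remark}[The blocks for a pair of nodes]
BSR Theorem 2.1 also lists the individual blocks $Q_{a,b}$ of $Q=D_{\cS,\cS}^{-1}$ for $\cS=\{a,b\}$. The first block row of $QD_{\cS,\cS}=I$ reads $Q_{a,a}D_{a,a}+Q_{a,b}D_{b,a}=I$ and $Q_{a,a}D_{a,b}+Q_{a,b}D_{b,b}=0$. As $D_{b,b}$ and $Q_{a,a}$ are invertible, this gives
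\[
Q_{a,b}=-Q_{a,a}D_{a,b}D_{b,b}^{-1}
\qquad\textrm{and}\qquad
Q_{a,a}=(D_{a,a}-D_{a,b}D_{b,b}^{-1}D_{b,a})^{-1}.
\]
The block $Q_{b,b}$ follows by exchanging $a$ and $b$. (The labels of the two displayed expressions are interchanged in BSR.)
\end{remark}

\section{Proof for Section \ref{sec:fourier}}\label{app:fourier}

\noindent{\bf PROOF of Theorem \ref{thm:fourier}}
A periodic distribution is determined by its Fourier coefficients, which proves the first claim. The coefficient of $e^{it\omega-i\tau\lambda}$ in $\delta_{\omega,\lambda}g(\omega)$ is
\[
\frac1{(2\pi)^2}\int_0^{2\pi}g(\omega)e^{-i(t-\tau)\omega}d\omega,
\]
which depends only on $t-\tau$. Conversely, suppose $[D_{a,b}]_{t,\tau}=d_{t-\tau}$. The sequence $\{d_r\}$ is a column of a bounded operator, so it is square summable. Then $g(\omega)=2\pi\sum_rd_re^{ir\omega}$ belongs to $L_2[0,2\pi)$, and the coefficient above equals $d_{t-\tau}$. \hfill$\Box$

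\section{Proofs for Section \ref{sec:finite}}

\subsection{The finite dimensional inverse}\label{app:finite}

\noindent{\bf PROOF of Theorem \ref{thm:finite}}
Put $Z=Y_W-C_n^{-1}X_W$. By (\ref{eq:dual}),
\[
\cov[Z,X_W]=I-I=0
\qquad\textrm{and hence}\qquad
\var[Z]=\cov[Z,Y_W]=D_n-C_n^{-1}=E.
\]
So $E$ is a covariance matrix, and $Z_\mu$ is the least squares residual of $Y_\mu$ given $X_W$. The linear predictor $\sum_{\nu\in W}D_{\mu,\nu}X_\nu$ cannot do better than least squares, so
\[
\var[Z_\mu]\leq\var\Big[\sum_{\nu\notin W}D_{\mu,\nu}X_\nu\Big]\leq\lambda_{\sup}r_\mu^2.
\]
The Cauchy--Schwarz inequality now gives (\ref{eq:entry}).

Every unobserved time $\tau$ satisfies $|\tau-t|\geq m_t$. Under Assumption \ref{ass:decay}, therefore,
\begin{equation}\label{eq:tail}
\sum_{\tau\notin\{1,\ldots,n\}}\|{\bf D}_{t,\tau}\|_\infty\leq Mm_t^{-\kappa},
\end{equation}
and so $r_\mu\leq p^{1/2}Mm_t^{-\kappa}$. This gives the first bound in (\ref{eq:row}). The second follows by summing over $\nu$, because $\sum_{\tau=1}^nm_\tau^{-\kappa}\leq2\zeta(\kappa)$. \hfill$\Box$

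\subsection{The DFT approximations}\label{app:dft}

\noindent{\bf PROOF of Proposition \ref{prop:dft}}
The approximating average equals
\[
\frac1n\sum_{t=1}^n\sum_{\tau\in\Z}[D_{a,b}]_{t,\tau}\,e^{-it\omega_{k_1}+i\tau\omega_{k_2}}.
\]
Its distance from (\ref{eq:Kn}) is thus at most
\[
\frac1n\sum_{t,\tau=1}^n|E_{(t,a),(\tau,b)}|
+\frac1n\sum_{t=1}^n\sum_{\tau\notin\{1,\ldots,n\}}\|{\bf D}_{t,\tau}\|_\infty\leq\frac cn,
\]
by (\ref{eq:row}) and (\ref{eq:tail}). If $D_{a,b}$ is Toeplitz, then $\Gamma_t^{(a,b)}$ does not depend on $t$. The last claim follows because $n^{-1}\sum_te^{-it(\omega_{k_1}-\omega_{k_2})}$ is one for $k_1=k_2$ and zero otherwise. \hfill$\Box$

\vspace{3mm}
\noindent{\bf PROOF of Proposition \ref{prop:ls}}
Write $g(u)=\Gamma^{(a,b)}(u;\omega_{k_2})$, and set
\[
\widehat g_r=\int_0^1g(u)e^{-2\pi iru}du,
\qquad
S_r=\frac1n\sum_{t=1}^ng(t/n)e^{-2\pi irt/n}.
\]
By Assumption \ref{ass:ls}, $g$ has Lipschitz constant at most $\Lambda$, and $|\Gamma_t^{(a,b)}(\omega_{k_2})-g(t/n)|\leq\Lambda/n$. By Proposition \ref{prop:dft}, the entry of ${\bf K}_n$ is then within $(c+\Lambda)/n$ of $S_r$. It remains to show that $|S_r-\widehat g_r|\leq3\Lambda/n$.

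We use the classical device of an attenuation factor \citep{gau72}. The step function equal to $g(t/n)$ on $((t-1)/n,t/n]$ has $r$th Fourier coefficient $\theta S_r$, where $\theta=\int_0^1e^{2\pi irv/n}dv$. Its $L_1$ distance from $g$ is at most $\Lambda/(2n)$, so $|\theta S_r-\widehat g_r|\leq\Lambda/(2n)$.

For $|r|\leq n/2$ we have $|\theta|\geq2/\pi$ and $|1-\theta|\leq\pi|r|/n$. Integration by parts gives $2\pi|r||\widehat g_r|\leq|g(1)-g(0)|+\int_0^1|g'(u)|du\leq2\Lambda$. Therefore
\[
\frac2\pi|S_r-\widehat g_r|
\leq|\theta S_r-\widehat g_r|+|1-\theta||\widehat g_r|
\leq\frac{\Lambda}{2n}+\frac\Lambda n.
\]
Since $3\pi/4<3$, the result follows. \hfill$\Box$

\end{document}
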